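\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bS}{\bm{\Sigma}}
\newcommand{\bL}{\bm{\Lambda}}
\newcommand{\bl}{\bm{\lambda}}
\newcommand{\bD}{\bm{D}}
\newcommand{\bI}{\bm{I}}
\newcommand{\bx}{\bm{x}}
\newcommand{\xb}{\bar{\bm{x}}}
\newcommand{\Fp}{\mathcal{F}_+}
\newcommand{\Fm}{\mathcal{F}_-}

\title{Sharp error bounds for approximating the Laplace transform\\ of a sum of dependent lognormals}
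\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S_n$ be a sum of $n$ lognormal variables whose logarithms have covariance matrix $\bS$. Laub, Asmussen, Jensen and Rojas-Nandayapa approximated $\E\e^{-\theta S_n}$ by Laplace's method. They located the minimiser $\bx^*$ up to $o(1)$ and showed that the error factor $I(\theta)$ tends to $1$ as $\theta\to\infty$. We replace the first result by a convergent expansion and find the exact rate in the second, both in every complex sector. We also bound $I(\theta)$ for all $\theta>0$, all $n$, all means and all $\bS$. In particular $-V/3\le\log I(\theta)\le V/12$, where $V$ is the largest sum of leave-one-out conditional variances over subsets of the coordinates. For bounded variances, $V$ is the true order of the worst-case error. The bounds extend to exponential integrals of Gaussian processes, and for stationary fields on a torus we find the smoothness threshold for $I(\theta)\to1$.
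\end{abstract}

\section{Introduction}

Sums of correlated lognormal variables describe a portfolio in the Black--Scholes model, the average underlying an Asian option, and the total interference in a wireless network. Throughout, $(X_1,\dots,X_n)\sim\mathrm N(\bm\mu,\bS)$, $S_n=\e^{X_1}+\dots+\e^{X_n}$ and $\Lap(\theta)=\E\e^{-\theta S_n}$. As $\Lap$ has no closed form, one needs an approximation and a guarantee of its accuracy.

The right tail of $S_n$ was found by Asmussen and Rojas-Nandayapa \cite{AR}. The left tail was treated by Gao et al.\ \cite{GXY} for $n=2$, and by Gulisashvili and Tankov \cite{GT} for general $n$ under a nondegeneracy condition. For the transform with $n=1$, Asmussen et al.\ \cite{AJR} analysed an approximation based on the Lambert W function. Complex arguments for $n=1$ are considered in \cite{Hol,Mil}.

Our starting point is the paper of Laub et al.\ \cite{LAJR}. For nonsingular $\bS$, with $\bD=\bS^{-1}$, the transform is proportional to $\int\exp\{-h_\theta(\bx)\}\dd\bx$, where
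\[
 h_\theta(\bx)=\theta\sum_i\e^{\mu_i+x_i}+\tfrac12\bx^\top\bD\bx .
\]
Using the quadratic Taylor polynomial of $h_\theta$ at its minimiser $\bx^*$ gives an approximation $\widetilde\Lap$, with error factor $I=\Lap/\widetilde\Lap$. The main results of \cite{LAJR} are that, for fixed $n$, $\bm\mu$ and $\bS$,
\begin{equation}\label{old}
 \bx^*=\xb+o(1)\quad\text{and}\quad I(\theta)=1+o(1)\qquad(\theta\to+\infty),
\end{equation}
where $\xb$ is an explicit combination of the iterated logarithms $\log_1\theta=\log\theta$, $\log_{j+1}\theta=\log\log_j\theta$. A rate for $\bx^*$ is given there only when all row sums of $\bD$ are positive, and no rate is given for $I$.

Laplace's method in high dimension has since been studied by Spokoiny \cite{Spo}, Katsevich \cite{Kat}, and Katsevich and Katsevich \cite{KK}. These general results need a parameter that is large compared with the dimension, or with an effective dimension. The present problem need not have one. Some coordinates may fail to concentrate even as $\theta\to\infty$, and in applications $n$ can be much larger than $\log\theta$.

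We sharpen both statements in \eqref{old}. Theorem~\ref{T:min} expresses $\bx^*-\xb$ as a convergent series and gives its exact order, and Theorem~\ref{T:rate} gives the leading term of $I(\theta)-1$. Both hold in every sector $|\arg\theta|\le A$, so they cover the characteristic function. The convergence can be extremely slow: for Brownian motion observed at $n$ dates, $I(\theta)-1$ has order $1/\log_n\theta$.

A limit theorem therefore cannot explain why the approximation works in practice, and we begin with bounds that involve no limit. Theorem~\ref{T:two} is a two-sided bound on $\log I(\theta)$ which is optimal among bounds of its form. Theorem~\ref{T:worst} deduces that, for all $\theta>0$, $n$, $\bm\mu$ and $\bS$,
\[
 -\frac V3\le\log I(\theta)\le\frac V{12},\qquad
 V=\max_{F\subseteq\{1,\dots,n\}}\sum_{i\in F}\Var(X_i\mid X_k,\ k\in F\setminus\{i\}),
\]
and gives a matching lower bound on the worst case for each $\bS$. For Brownian motion with volatility $\sigma$ on $[0,T]$ we have $V\le\sigma^2T$, whatever the number of dates. Section~\ref{S:inf} treats infinitely many summands. Two longer computations are placed in the appendices.

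\section{Bounding the error factor}\label{S:two}

In this section and the next, $\theta>0$ and $\bS$ is any positive semidefinite matrix.

\begin{rem}[Notation]
Sets used as subscripts select subvectors and principal submatrices, $|\cdot|$ is the Euclidean norm, and $\circ$ is the elementwise product. The letters $c,C$ denote positive constants, which are absolute in Sections~\ref{S:two} and \ref{S:worst} and in the appendices. We put
\[
 \psi(u)=\e^u-1-u,\qquad\rho(u)=\psi(u)-u^2/2 .
\]
\end{rem}

Write $\bx=\bS^{1/2}\bm z$, and let $\bm z^*$ minimise the strictly convex function $\theta\sum_i\e^{\mu_i+x_i}+|\bm z|^2/2$. Then $\bx^*=\bS^{1/2}\bm z^*$ is the unique real solution of
\begin{equation}\label{saddle}
 \bx^*=-\bS\bl,\qquad\lambda_i=\theta\e^{\mu_i+x_i^*}.
\end{equation}
With $\bL=\mathrm{diag}(\bl)$, the approximation of \cite{LAJR} is
\[
 \widetilde\Lap(\theta)=\det(\bI+\bS\bL)^{-1/2}\exp\Big\{-\sum_i\lambda_i-\tfrac12\bl^\top\bS\bl\Big\},
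\]
and this form also makes sense for singular $\bS$. Let $\bm Q=(\bI+\bS^{1/2}\bL\bS^{1/2})^{-1}$, and let $\bm w_i$ be the $i$th column of $\bm Q^{1/2}\bS^{1/2}$. Then
\begin{equation}\label{john}
 \bm Q+\sum_i\lambda_i\bm w_i\bm w_i^\top=\bI,\qquad
 g_i:=|\bm w_i|^2=\big[(\bI+\bS\bL)^{-1}\bS\big]_{ii}\le\Sigma_{ii}.
\end{equation}
For nonsingular $\bS$, the $g_i$ are the diagonal entries of the inverse Hessian $(\bL+\bD)^{-1}$.

\begin{prop}
With $\bm U\sim\mathrm N(\bm0,\bS)$ and $\bm Z\sim\mathrm N(\bm0,\bI)$,
\begin{align}
 I(\theta)&=\det(\bI+\bS\bL)^{1/2}\,\E\exp\Big\{-\sum_i\lambda_i\psi(U_i)\Big\}\label{rep1}\\
 &=\int_{\R^n}\exp\Big\{-\tfrac12\bm z^\top\bm Q\bm z-\sum_i\lambda_i\psi(\bm w_i^\top\bm z)\Big\}\frac{\mathrm d\bm z}{(2\pi)^{n/2}}
 =\E\exp\Big\{-\sum_i\lambda_i\rho(\bm w_i^\top\bm Z)\Big\}.\label{rep2}
\end{align}
\end{prop}

\begin{proof}
Shifting the standard normal vector by $\bm z^*=-\bS^{1/2}\bl$ gives
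\[
 \Lap(\theta)=\E\exp\Big\{-\sum_i\lambda_i\e^{U_i}+\bl^\top\bm U-\tfrac12\bl^\top\bS\bl\Big\},
\]
which is \eqref{rep1}, as in \cite{LAJR}. Now write that normal vector as $\bm Q^{1/2}\bm z$ in the integral, and use \eqref{john}.
\end{proof}

We need Binet's function $J(x)=\log\Gamma(x)-(x-\frac12)\log x+x-\frac12\log2\pi$. On $(0,\infty)$ it is positive, decreasing and convex, and $J(x)\le1/(12x)$; see \cite[Chapter XII]{WW}. Also $J(x)=1/(12x)+O(x^{-3})$ as $x\to\infty$, and $J(x)=\frac12\log(1/x)+O(1)$ as $x\to0$. Put
\[
 \omega(v)=J(1/v),\qquad\omega(0)=0 .
\]
Then $\omega$ is increasing, $\omega(v)\le v/12$, and $c\log(1+v)\le\omega(v)\le C\log(1+v)$. Euler's integral gives
\begin{equation}\label{euler}
 \sqrt{x/2\pi}\int_\R\e^{-x\psi(u)}\dd u=\e^{J(x)},\qquad\operatorname{Re}x>0 .
\end{equation}

\begin{thm}\label{T:two}
For all $n$, $\bm\mu$, $\bS$ and $\theta>0$,
\[
 -\sum_i\lambda_i\,\psi(g_i/2)\ \le\ \log I(\theta)\ \le\ \sum_i\lambda_i\,g_i\,\omega(g_i)\ \le\ \frac1{12}\sum_i\lambda_ig_i^2 .
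\]
Neither $\psi(g/2)$ nor $g\,\omega(g)$ can be replaced by a function which is smaller at some $g>0$.
\end{thm}

\begin{proof}
Since $\E\rho(\bm w_i^\top\bm Z)=\psi(g_i/2)$, the lower bound is Jensen's inequality in \eqref{rep2}.

For the upper bound we use the Brascamp--Lieb inequality \cite{BL} in the way Ball \cite{Ball} used it for sections of cubes. It states that if $\bm e_k$ are unit vectors and $c_k>0$ satisfy $\sum_kc_k\bm e_k\bm e_k^\top=\bI$, then for integrable $f_k\ge0$,
\[
 \int_{\R^n}\prod_kf_k(\bm e_k^\top\bm z)^{c_k}\dd\bm z\le\prod_k\Big(\int_\R f_k\Big)^{c_k}.
\]
For each $i$ with $g_i>0$, take the vector $\bm w_i/\sqrt{g_i}$, the weight $\lambda_ig_i$, and the function
\[
 f_i(t)=(2\pi)^{-1/2}\exp\{-\psi(\sqrt{g_i}\,t)/g_i\},
\]
whose integral is $\e^{\omega(g_i)}$ by \eqref{euler}. Add an orthonormal eigenbasis of $\bm Q$, with the eigenvalues as weights and the standard normal density as function. By \eqref{john} the hypothesis holds and the weights sum to $n$. The left side is then the integral in \eqref{rep2}, which proves the bound.

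For optimality take $n=1$ and fix $g>0$. Every $\lambda\in(0,1/g)$ occurs together with this $g$, for the variance $g/(1-\lambda g)$ and a suitable mean. By dominated convergence in \eqref{rep2}, $\lambda^{-1}\log I$ tends to $-\psi(g/2)$ as $\lambda\downarrow0$, and to $g\,\omega(g)$ as $\lambda\uparrow1/g$.
\end{proof}

\section{The worst case for a given covariance matrix}\label{S:worst}

For $F\subseteq\{1,\dots,n\}$ let $v_i(F)=\Var(X_i\mid X_k,\ k\in F)$. For a function $f$ on $[0,\infty)$ put
\[
 V_f=\max_F\sum_{i\in F}f\big(v_i(F\setminus\{i\})\big),
\]
so that $V$ is the case $f(v)=v$. Let $\bar\sigma^2=\max_i\Sigma_{ii}$.

\begin{thm}\label{T:worst}
For all $n$, $\bm\mu$, $\bS$ and $\theta>0$,
\begin{equation}\label{unif}
 -\min\big\{\tfrac13,\tfrac18\e^{\bar\sigma^2/2}\big\}\,V\ \le\ \log I(\theta)\ \le\ V_\omega\ \le\ \tfrac1{12}V .
\end{equation}
Conversely, there is an absolute constant $c>0$ such that, for all $n$, $\bS$ and $\theta>0$,
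\begin{equation}\label{converse}
 \sup_{\bm\mu}\log I(\theta)\ge c\,V_\omega .
\end{equation}
In particular, $c\,V/(1+\bar\sigma^2)\le\sup_{\bm\mu}|\log I(\theta)|\le V/3$.
\end{thm}

Formula \eqref{john} defines $g_i=g_i(\bl)$ for every $\bl\in[0,\infty)^n$. The following lemma removes the dependence on $\bl$. It uses the determinantal sampling measure, for which the identity \eqref{dpp} is known from work on Nystr\"om approximation \cite{DKM,FSS}.

\begin{lem}\label{L:dpp}
If $vf(v)$ is convex, then $\sum_i\lambda_ig_if(g_i)\le V_f$ for all $\bl\in[0,\infty)^n$.
\end{lem}

\begin{proof}
The expansion in principal minors reads
\begin{equation}\label{minors}
 \det(\bI+\bS\bL)=\sum_F\det(\bS_F)\prod_{k\in F}\lambda_k .
\end{equation}
Let $P(F)$ be the term indexed by $F$ divided by the sum. For $i\notin F$ we have $\det\bS_{F\cup\{i\}}=v_i(F)\det\bS_F$, and hence $P(F\cup\{i\})=\lambda_iv_i(F)P(F)$. For $i\in F$ we have $v_i(F)=0$. The logarithmic derivative of \eqref{minors} in $\lambda_i$ therefore gives
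\begin{equation}\label{dpp}
 g_i=\sum_FP(F)\,v_i(F).
\end{equation}
By Jensen's inequality,
\[
 \lambda_ig_if(g_i)\le\sum_{F\not\ni i}\lambda_iv_i(F)P(F)f(v_i(F))=\sum_{F\ni i}P(F)f\big(v_i(F\setminus\{i\})\big).
\]
Summing over $i$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:worst}]
The function $v\,\omega(v)$ has second derivative $v^{-3}J''(1/v)\ge0$. So the upper bound in \eqref{unif} follows from Theorem~\ref{T:two} and the lemma. So does the lower bound with constant $\e^{\bar\sigma^2/2}/8$, because $\psi(g/2)\le g^2\e^{g/2}/8$.

To get the constant $1/3$ we shrink the Gaussian measure before applying Jensen's inequality, using a device from optimal design \cite{KW}. Let $\bm\eta\in[0,\infty)^n$ maximise
\[
 \log\det\Big(\bI+\sum_i\eta_i\bm w_i\bm w_i^\top\Big)-2\sum_i\eta_i .
\]
Put $s=\sum_i\eta_i$, $\bm C=(\bI+\sum_i\eta_i\bm w_i\bm w_i^\top)^{-1}$ and $\tilde g_i=\bm w_i^\top\bm C\bm w_i=g_i(\bl+\bm\eta)$. The first order conditions say that $\tilde g_i\le2$, with equality when $\eta_i>0$. Hence $\operatorname{tr}(\bI-\bm C)=\sum_i\eta_i\tilde g_i=2s$, and the lemma at $\bl+\bm\eta$ gives $\sum_i\lambda_i\tilde g_i^2\le V-4s$. The lemma at $\bl+t\bm\eta$ and the Cauchy--Schwarz inequality give
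\[
 -\log\det\bm C=\int_0^1\sum_i\eta_i\,g_i(\bl+t\bm\eta)\dd t\le\int_0^1\sqrt{sV/t}\dd t=2\sqrt{sV}.
\]
The relative entropy of $\mathrm N(\bm0,\bm C)$ with respect to $\mathrm N(\bm0,\bI)$ is thus at most $\sqrt{sV}-s$. Change measure to $\mathrm N(\bm0,\bm C)$ in \eqref{rep2} and apply Jensen's inequality. Since $\psi(g/2)\le(\e-2)g^2/4$ on $[0,2]$,
\[
 -\log I\le\sqrt{sV}-s+\frac{\e-2}4(V-4s)\le\Big(\frac1{4(\e-1)}+\frac{\e-2}4\Big)V\le\frac V3 .
\]
The converse \eqref{converse} is proved in Appendix~\ref{A:conv}. The last assertion follows because $\omega(v)\ge cv/(1+v)$.
\end{proof}

\begin{ex}\label{E:fbm}
Let $X_i=\mu_i+\sigma B^H(t_i)$ with $0<t_1<\dots<t_n\le T$, where $B^H$ is fractional Brownian motion. Conditioning only on the preceding point of $F$ shows that $V\le\sigma^2T^{2H}$ for $H\ge\frac12$, and that $V\le\sigma^2T^{2H}n^{1-2H}$ for $H<\frac12$. For instance, for Brownian motion with $\sigma=0.2$ and $T=1$, \eqref{unif} gives
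\[
 0.994<I(\theta)<1.004
\]
for all $\theta>0$, all means and all sets of dates.

For $H<\frac12$ and $t_i=iT/n$, the order $n^{1-2H}$ is attained. Indeed, the variance of $B^H(t)$ given $\{B^H(s):|s-t|\ge r\}$ is at least $c_Hr^{2H}$ when $r\le t$ \cite{Pitt}. So the worst-case error stays bounded as the grid is refined if and only if $H\ge\frac12$.
\end{ex}

\section{A convergent expansion of the minimiser $\bx^*$}\label{S:min}

In this section and the next, $\bm\mu$ and a nonsingular $\bS$ are fixed. We use the following output of \cite[Theorem 3.1, Algorithm 3.1 and their proofs]{LAJR}. There are a partition of $\{1,\dots,n\}$ into $\Fp$ and $\Fm$, depending only on $\bS$, and an explicit vector $\xb$ whose entries are real linear combinations of $1,\log_1\theta,\dots,\log_{n+1}\theta$. With $\log\bar\lambda_i=\log\theta+\mu_i+\bar x_i$, they have the following properties.
\begin{itemize}
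\item[(A)] For $i\in\Fp$, $\bar\lambda_i=b_i\log_{d_i}\theta$ with $b_i>0$ and $1\le d_i\le n$. Moreover $(\bD\xb)_i+\bar\lambda_i$ is a linear combination of $1$ and the $\log_j\theta$ with $j>d_i$.
\item[(B)] For $i\in\Fm$, $(\bD\xb)_i=0$, and $\bar\lambda_i\to0$ as $\theta\to+\infty$.
\end{itemize}
(The algorithm may need $n+1$ steps, one more than stated in the arXiv version of \cite{LAJR}; the term $\log_2\theta$ is present already for $n=1$.) Our proofs use nothing about $\xb$ beyond this. The subscripts $\pm$ refer to $\mathcal F_\pm$. Define
\[
 p_i=-\frac{(\bD\xb)_i}{\bar\lambda_i}-1,\quad q_i=\frac1{\bar\lambda_i}\quad(i\in\Fp),\qquad q_i=\bar\lambda_i\quad(i\in\Fm),\qquad\delta=|\bm p|+|\bm q_-| .
\]

Now let $\theta$ lie on the Riemann surface of the logarithm, with principal values for $\log_j\theta$, $j\ge2$. Fix any $A>0$. All limits below are taken as $|\theta|\to\infty$, uniformly in $|\arg\theta|\le A$. For $j\ge2$ we have $\log_j\theta=\log_j|\theta|+o(1)$. Hence $\bm q\to\bm0$ and $p_i=O(|q_i|\log|q_i|^{-1})\to0$. Also $\operatorname{Im}\log\bar\lambda_i$ is bounded, and it tends to $0$ for $i\in\Fp$.

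\begin{thm}\label{T:min}
There is a power series $\bm R(\bm p,\bm q)$, convergent near the origin and depending only on $\bS$, such that
\begin{equation}\label{series}
 \bx^*=\xb+\bm R(\bm p,\bm q)
\end{equation}
for all large $\theta>0$. This formula continues $\bx^*$ to a holomorphic solution of \eqref{saddle} for $|\arg\theta|\le A$ and $|\theta|$ large. The remainder $\bm r=\bx^*-\xb$ satisfies $c\delta\le|\bm r|\le C\delta$, and
\[
 \bm r_+=\bm p+o(\delta),\qquad\bm r_-=-\bD_{-,-}^{-1}(\bD_{-,+}\bm p+\bm q_-)+o(\delta).
\]
For each $k$, $\bm r=\bm\Phi^k(\bm0)+O(|\bm q|^k\delta)$, where $\bm\Phi^k$ is the $k$th iterate of the map
\[
 \Phi_i(\bm r)=\log\big(1+p_i-q_i(\bD\bm r)_i\big)\quad(i\in\Fp),\qquad
 \bm\Phi_-(\bm r)=-\bD_{-,-}^{-1}\big(\bD_{-,+}\bm\Phi_+(\bm r)+\bm q_-\circ\e^{\bm r_-}\big).
\]
\end{thm}

\begin{proof}
By (A) and (B), $\xb+\bm r$ solves \eqref{saddle} if and only if
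\begin{equation}\label{req}
 \e^{r_i}=1+p_i-q_i(\bD\bm r)_i\quad(i\in\Fp),\qquad(\bD\bm r)_i+q_i\e^{r_i}=0\quad(i\in\Fm).
\end{equation}
Every fixed point of $\bm\Phi$ satisfies \eqref{req}.

Regard $\bm p$ and $\bm q$ as free complex variables near the origin. Then $|\bm\Phi(\bm0)|\le C\delta$, and $\bm\Phi$ has Lipschitz constant at most $C|\bm q|$ on the closed unit ball of $\mathbb C^n$. So $\bm\Phi$ is a contraction of that ball. The holomorphic functions $\bm\Phi^k(\bm0)$ converge uniformly to its fixed point $\bm R(\bm p,\bm q)$, which is therefore holomorphic, and $|\bm R-\bm\Phi^k(\bm0)|\le C\delta(C|\bm q|)^k$.

For positive $\theta$ the fixed point is real, and uniqueness in \eqref{saddle} gives \eqref{series}. The cases $k=0$ and $k=1$ give $|\bm r|\le C\delta$ and the leading terms. Finally, solving \eqref{req} for $\bm p$ and $\bm q_-$ shows that $\delta\le C|\bm r|$.
\end{proof}

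For $n=1$, \eqref{series} is the convergent series of de Bruijn and Comtet for the Lambert W function; see \cite[\S2.4]{dB} and \cite{CGHJK}. Treating the small quantities as independent variables is de Bruijn's idea.

\section{Asymptotic behaviour of $I(\theta)$}\label{S:rate}

Let $\varphi$ be the density of $\mathrm N(\bm0,\bS)$, extended to an entire function. The formula
\begin{equation}\label{cont}
 \Lap(\theta)=\int_{\R^n}\exp\Big\{-\sum_i\e^{y_i}\Big\}\,\varphi(\bm y-\bm\mu-\bm1\log\theta)\dd\bm y
\end{equation}
continues $\Lap$ to an entire function of $\log\theta$. Theorem~\ref{T:min} continues $\bl$, with $\log\lambda_i=\log\bar\lambda_i+r_i$. For $k\in\Fm$ put $s_k=v_k(\Fp)>0$. Keeping in \eqref{minors} the sets that differ from $\Fp$ in at most one element, we get
\begin{equation}\label{det}
 \det(\bI+\bS\bL)=\det(\bS_{\Fp})\prod_{i\in\Fp}\lambda_i\cdot
 \Big(1+\sum_{i\in\Fp}\frac{(\bS_{\Fp}^{-1})_{ii}}{\lambda_i}+\sum_{k\in\Fm}\lambda_ks_k+O(|\bm q|^2)\Big).
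\end{equation}
So $\widetilde\Lap$ and $I$ also continue from the positive axis to the far part of the sector.

\begin{thm}\label{T:rate}
As $|\theta|\to\infty$, uniformly in $|\arg\theta|\le A$,
\begin{equation}\label{rate}
 I(\theta)=1+\sum_{i\in\Fp}\frac1{12\lambda_i}-\sum_{k\in\Fm}\lambda_k\,\psi(s_k/2)+O(|\bm q|^2).
\end{equation}
The two sums never cancel to leading order: $I(\theta)-1\sim\kappa q_i$ for some real $\kappa\ne0$ and some $i$ with $|q_i|\ge c|\bm q|$.
\end{thm}

\begin{proof}
Substituting $y_i=\log\lambda_i+u_i$ in \eqref{cont} gives
\[
 Z:=\e^{h_\theta(\bx^*)}\Lap(\theta)=\int\varphi(\bm u)\exp\Big\{-\sum_i\lambda_i\psi(u_i)\Big\}\dd\bm u,
\]
where $u_i$ runs over the line $\operatorname{Im}u_i=-\operatorname{Im}\log\lambda_i$. These lines stay in a fixed strip, on which $|\varphi(\bm u)|\le C\e^{-c|\bm u|^2}$. For $i\in\Fp$ we have $\operatorname{Re}(\lambda_i\e^{u_i})>0$ between the line and the real axis, so we move $u_i$ to the real axis.

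For $k\in\Fm$ we have $\lambda_k\e^{u_k}>0$ on the line. Hence $w=\sum_{k\in\Fm}\lambda_k\psi(u_k)$ satisfies $\operatorname{Re}w\ge-C(1+|\bm u_-|)$ and $|w|\le C|\bm q|\e^{|\bm u_-|}$. It follows that
\[
 |\e^{-w}-1+w|\le C|\bm q|^2\e^{C|\bm u_-|}.
\]
Replace $\e^{-w}$ by $1-w$, then move the remaining lines to the real axis and integrate over $\bm u_-$. This gives
\begin{equation}\label{Zexp}
 Z\prod_{i\in\Fp}\sqrt{\lambda_i/2\pi}=\int\Big(f_0-\sum_{k\in\Fm}\lambda_kf_k\Big)\dd M+O(|\bm q|^2).
\end{equation}
Here $f_0$ is the density of $\bm U_+$ and $f_k(\bm u_+)=f_0(\bm u_+)\,\E[\psi(U_k)\mid\bm U_+=\bm u_+]$; these are fixed Schwartz functions. The complex measure $M$ is the product of the $M_i(\mathrm du)=\sqrt{\lambda_i/2\pi}\,\e^{-\lambda_i\psi(u)}\dd u$, $i\in\Fp$.

We have $\int\e^{tu-\lambda\psi(u)}\dd u=\e^\lambda\lambda^{-\lambda-t}\Gamma(\lambda+t)$. By Stirling's series, the moments of $M_i$ of orders $0$, $1$ and $2$ are therefore
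\[
 1+\frac1{12\lambda_i}+O(|\bm q|^2),\qquad O(|\bm q|),\qquad\frac1{\lambda_i}+O(|\bm q|^2).
\]
The same formula with $\operatorname{Re}\lambda_i$ in place of $\lambda_i$ gives $\int u^{2j}\dd|M_i|=O(|\bm q|^j)$ for $j=0,1,2$. Since $f_0$ is even, it differs from its quadratic Taylor polynomial by $O(|\bm u_+|^4)$. Expanding $f_k$ to first order as well, we get
\begin{align*}
 \int f_0\dd M&=f_0(\bm0)\Big(1+\sum_{i\in\Fp}\frac1{12\lambda_i}-\sum_{i\in\Fp}\frac{(\bS_{\Fp}^{-1})_{ii}}{2\lambda_i}\Big)+O(|\bm q|^2),\\
 \int f_k\dd M&=f_0(\bm0)(\e^{s_k/2}-1)+O(|\bm q|).
\end{align*}
As $I=Z\det(\bI+\bS\bL)^{1/2}$, \eqref{det} and \eqref{Zexp} yield \eqref{rate}.

Each $q_i$ is a positive multiple of a monomial $\exp\{\sum_j\alpha_j\log_j\theta\}$, and the ratio of two distinct monomials tends to $0$ or $\infty$. For $i\in\Fp$ the exponents $\alpha_j$ sum to $-1$. By (A), the coefficients of the logarithms in each entry of $\xb_+$ sum to $0$. By (B) the same is true of $\xb_-=-\bD_{-,-}^{-1}\bD_{-,+}\xb_+$, so for $i\in\Fm$ the exponents sum to $+1$. The dominant monomial thus occurs in only one of the two sums, and within that sum all coefficients have the same sign. Since $\lambda_i\sim\bar\lambda_i$, the last assertion follows.
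\end{proof}

The remainder estimate also lets us eliminate the implicit quantity $\bx^*$, for which the $o(1)$ in \eqref{old} is not enough. On the rays $\arg\theta=\pm\pi/2$, the next result gives the characteristic function of $S_n$ at infinity.

\begin{cor}
As $|\theta|\to\infty$, uniformly in $|\arg\theta|\le A$,
\[
 \Lap(\theta)\sim\Big(\det(\bS_{\Fp})\prod_{i\in\Fp}b_i\log_{d_i}\theta\Big)^{-1/2}\exp\{-h_\theta(\xb)\}.
\]
\end{cor}

\begin{proof}
We have $h_\theta(\xb)-h_\theta(\bx^*)=\frac12\bm r^\top\bD\bm r+\sum_i\lambda_i\psi(-r_i)$. For $i\in\Fp$, \eqref{req} gives $r_i=O(|q_i|\log|q_i|^{-1})$, so $\lambda_ir_i^2\to0$. The other terms clearly tend to $0$. Now use \eqref{det} and \eqref{rate}.
\end{proof}

\begin{ex}
If all row sums $a_i$ of $\bD$ are positive, then $\Fm=\emptyset$ and $\bar\lambda_i=a_i\log\theta$. So
\[
 I(\theta)-1\sim\frac1{12\log\theta}\sum_i\frac1{a_i}.
\]
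\end{ex}

\begin{ex}
Take $H=\frac12$ in Example~\ref{E:fbm}, and put $\Delta_i=\sigma^2(t_i-t_{i-1})$ with $t_0=0$. Then
\[
 (\bD\bx)_i=\frac{x_i-x_{i-1}}{\Delta_i}-\frac{x_{i+1}-x_i}{\Delta_{i+1}},
\]
where $x_0=0$ and the last term is absent for $i=n$. The choice $\bar x_i=-\log\theta+\log_{i+1}\theta-\mu_i-\log\Delta_i$ satisfies (A) for every $i$, with $\bar\lambda_i=\Delta_i^{-1}\log_i\theta$. Hence
\[
 I(\theta)-1\sim\frac{\Delta_n}{12\log_n\theta}.
\]
\end{ex}

\begin{rem}
For complex $\theta$ the restriction to large $|\theta|$ cannot be dropped. There is no full sector on which $\bx^*$ is holomorphic for all the models of Theorem~\ref{T:worst}, even among those with $V=1$.

To see this, let $X_1=\mu_1+Z$ and $X_2=\mu_2+\varepsilon Z$, with $Z$ standard normal and $0<\varepsilon<1$. Then $y=-x_1^*$ and $L=\log\theta$ satisfy
\[
 y=\e^L\big(\e^{\mu_1-y}+\varepsilon\e^{\mu_2-\varepsilon y}\big).
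\]
If $y$ is holomorphic on $|\operatorname{Im}L|<A\le\pi$, this equation shows that it is injective there. Bieberbach's coefficient inequality then gives $|y''/y'|\le4/A$ for real $L$. Choose $\bm\mu$ so that, at $y=1/\varepsilon$, the first term is a fraction $\varepsilon$ of the bracket. At that point the inverse function has $0<L'\le3\varepsilon$ and $|L''|\ge\varepsilon(1-\varepsilon)^3$. Since $|y''/y'|=|L''|/L'^2$, we get $A\le36\varepsilon/(1-\varepsilon)^3$.
\end{rem}

\section{Infinitely many summands}\label{S:inf}

Let $(X_t)_{t\in\mathcal T}$ be a jointly measurable centred Gaussian process with bounded variance, whose closed span $\mathcal H$ in $L^2(\mathbb P)$ is separable. Let $\nu$ be a finite measure on $\mathcal T$, which takes over the role of the means, and let $\Lap$ be the Laplace transform of $S=\int\e^{X_t}\nu(\mathrm dt)$. Let $z^*$ minimise $h(z)=\theta\int\e^{\langle X_t,z\rangle}\nu(\mathrm dt)+\|z\|^2/2$ on $\mathcal H$, and put
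\[
 \lambda(\mathrm dt)=\theta\e^{\langle X_t,z^*\rangle}\nu(\mathrm dt),\qquad
 \mathcal K=\int X_t\otimes X_t\,\lambda(\mathrm dt),\qquad
 g_t=\langle X_t,(1+\mathcal K)^{-1}X_t\rangle .
\]
The approximation is $\widetilde\Lap=\e^{-h(z^*)}\det(1+\mathcal K)^{-1/2}$, with a Fredholm determinant. Since $z^*=-\int X_t\,\lambda(\mathrm dt)$, the Cameron--Martin formula gives
\begin{equation}\label{repinf}
 I(\theta)=\det(1+\mathcal K)^{1/2}\,\E\exp\Big\{-\int\psi(X_t)\,\lambda(\mathrm dt)\Big\}.
\end{equation}

\begin{prop}\label{P:inf}
Theorems~\ref{T:two} and \ref{T:worst} hold in this setting, with sums over $i$ weighted by $\lambda_i$ replaced by integrals against $\lambda$, with $V_f$ a supremum over finite $F\subseteq\mathcal T$, and with $\sup_\nu$ in place of $\sup_{\bm\mu}$. In particular, $\log I(\theta)$ is bounded in $(\nu,\theta)$ if and only if $V<\infty$.
\end{prop}

\begin{proof}
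By separability there are measurable maps $\pi_m:\mathcal T\to\mathcal T$ with finite range such that $\|X_{\pi_m(t)}-X_t\|\to0$ for each $t$. Keep $\lambda$ fixed and replace $X_t$ by $X_{\pi_m(t)}$. Then \eqref{repinf} takes the form \eqref{rep1}, to which the bounds apply. As $m\to\infty$, bounded convergence shows that $\mathcal K$ converges in trace norm, $g_t$ converges boundedly, and $\int\psi(X_t)\,\lambda(\mathrm dt)$ converges in $L^1(\mathbb P)$. So the bounds pass to the limit. For \eqref{converse}, use finitely supported $\nu$.
\end{proof}

The limit $I(\theta)\to1$ can now fail, and for stationary fields we can say when.

\begin{thm}\label{T:torus}
Let $\nu$ be the uniform probability on $\mathcal T=(\R/2\pi\mathbb Z)^d$. Suppose that $\E X_sX_t=\sum_{k\in\mathbb Z^d}\gamma_k\e^{\mathrm ik\cdot(s-t)}$, where $\gamma_0>0$ and $\gamma_k\sim b|k|^{-\alpha}$ with $b>0$ and $\alpha>d$. Put $f(\xi)=(1+|\xi|^\alpha)^{-1}$. Then, as $\theta\to+\infty$,
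\[
 \log I(\theta)\sim\frac{b^{2d/\alpha}}{12}\Big(\frac{\log\theta}{\gamma_0}\Big)^{2d/\alpha-1}\int_{\R^d}\!\int_{\R^d}f(\xi)f(\eta)f(\xi+\eta)\dd\xi\dd\eta .
\]
Thus $I(\theta)$ tends to $1$ if $\alpha>2d$, to a limit in $(1,\infty)$ if $\alpha=2d$, and to $\infty$ if $\alpha<2d$.
\end{thm}

\begin{proof}
Here $\lambda(\mathrm dt)=\ell\,\nu(\mathrm dt)$ with $\ell=\theta\e^{-\gamma_0\ell}$, so $\ell\sim\gamma_0^{-1}\log\theta$. Put
\[
 P_k=\frac{\ell\gamma_k}{1+\ell\gamma_k},\qquad G(t)=\frac1\ell\sum_kP_k\e^{\mathrm ik\cdot t},\qquad g=G(0).
\]
In Appendix~\ref{A:torus} we prove that, when $g$ is below an absolute constant,
\begin{equation}\label{twoloop}
 \log I=\frac{\ell^2}{12}\int G^3\dd\nu-\frac{\ell g^2}8(1-P_0)+O(\ell g^{17/8}),
\end{equation}
with an absolute implied constant.

Let $N=(b\ell)^{1/\alpha}$. Then $P_k\le Cf(k/N)$, and $P_k\to f(\xi)$ when $k/N\to\xi\ne0$. Dominated convergence gives $\ell g\sim N^d\int f$ and
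\[
 \ell^2\int G^3\dd\nu=\frac1\ell\sum_{j,k}P_jP_kP_{j+k}\sim\frac{N^{2d}}\ell\iint f(\xi)f(\eta)f(\xi+\eta)\dd\xi\dd\eta .
\]
Since $g\to0$, $P_0\to1$ and $\ell g^2=O(N^{2d}/\ell)$, the first term in \eqref{twoloop} dominates.
\end{proof}

For the periodic Ornstein--Uhlenbeck process, $d=1$ and $\alpha=2$. The double integral is then $\pi^2/3$, and $I(\theta)\to\exp(b\pi^2/36)$.

\section{Closing remarks}

Theorem~\ref{T:two} turns $\widetilde\Lap(\theta)$ into a guaranteed enclosure of $\Lap(\theta)$, at the cost of inverting a Hessian that has already been computed. Theorem~\ref{T:worst} shows that the worst-case accuracy is governed by conditional variances rather than by the number of summands. We do not know the best numerical constants in that theorem. For infinitely many summands, we have decided whether $I(\theta)\to1$ only in the stationary setting of Theorem~\ref{T:torus}.

\appendix

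\section{The converse bound in Theorem~\ref{T:worst}}\label{A:conv}

Denote the right side of \eqref{rep1} by $\mathcal I(\bl)$. For positive $\lambda_i$, let $Y_i$ be independent variables with densities $\sqrt{\lambda_i/2\pi}\exp\{-J(\lambda_i)-\lambda_i\psi(y)\}$. Then $\lambda_i\e^{Y_i}$ is gamma distributed with shape $\lambda_i$. The mean $m_i=\Gamma'(\lambda_i)/\Gamma(\lambda_i)-\log\lambda_i$ satisfies $|m_i|\le1/\lambda_i$. For $k\ge2$ the $k$th cumulant has modulus
\begin{equation}\label{cum}
 (k-1)!\sum_{l\ge0}(\lambda_i+l)^{-k}\le(k-1)!\,(\lambda_i^{-k}+\lambda_i^{1-k}).
\end{equation}

\begin{lem}
Let $\bS$ be nonsingular. Then
\begin{equation}\label{lowa}
 \log\mathcal I(\bl)\ge\sum_i\Big(J(\lambda_i)-\tfrac12D_{ii}\Var Y_i\Big)-\tfrac12\bm m^\top\bD\bm m .
\end{equation}
If $K\ge16$ and $\lambda_i\ge K\max(1,D_{ii})$ for all $i$, then also
\begin{equation}\label{lowb}
 \log\mathcal I(\bl)\ge\Big(\frac1{12}-\frac C{\sqrt K}\Big)\sum_i\frac1{\lambda_i}-\tfrac12\bm m^\top\bD\bm m .
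\end{equation}
\end{lem}

\begin{proof}
Put $H(\bm u)=\frac12\bm u^\top\bD\bm u+\sum_i\lambda_i\psi(u_i)$. Then
\[
 \mathcal I=\frac{\det(\bL+\bD)^{1/2}}{(2\pi)^{n/2}}\int\e^{-H(\bm u)}\dd\bm u\ \ge\ \e^{\sum_iJ(\lambda_i)}\,\E\e^{-\bm Y^\top\bD\bm Y/2},
\]
and Jensen's inequality gives \eqref{lowa}.

For \eqref{lowb}, put
\[
 \bm B=(\bI+\bL^{-1/2}\bD\bL^{-1/2})^{-1/2},\quad\bm\xi=\bL^{1/2}(\bm Y-\bm m),\quad\bm\zeta=\bm B\bm\xi,\quad\bm u=\bm m+\bL^{-1/2}\bm\zeta .
\]
The map $\bm Y\mapsto\bm u$ has Jacobian $(\det\bL/\det(\bL+\bD))^{1/2}$, so
\[
 \mathcal I=\e^{\sum_iJ(\lambda_i)}\,\E\exp\Big\{\sum_i\lambda_i\psi(Y_i)-H(\bm u)\Big\}.
\]
Also $\E\bm u=\bm m$ and $(\bm u-\bm m)^\top(\bL+\bD)(\bm u-\bm m)=|\bm\xi|^2$. Jensen's inequality therefore gives
\begin{equation}\label{gibbs}
 \log\mathcal I\ge\sum_iJ(\lambda_i)-\tfrac12\bm m^\top\bD\bm m-\sum_i\lambda_i\E[\rho(u_i)-\rho(Y_i)].
\end{equation}
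It suffices to bound the last sum by $CK^{-1/2}\sum_i\lambda_i^{-1}$.

The matrix $\bm B$ is symmetric with eigenvalues in $(0,1]$, so $\sum_jB_{ij}^2\le1$. Convexity of $x^{-1/2}$ gives $B_{ii}\ge(1+1/K)^{-1/2}\ge1-1/(2K)$. Hence
\[
 \sum_j(B_{ij}-\delta_{ij})^2\le\frac1K,\qquad\sum_j|B_{ij}^3-\delta_{ij}|\le\frac3K .
\]
By \eqref{cum}, $\E\xi_j^2\le2$, $|\E\xi_j^3|\le4\lambda_j^{-1/2}$, and $\log\E\e^{t\xi_j}\le2t^2$ for $|t|\le1$. By independence, $\E(\zeta_i-\xi_i)^2\le2/K$, and both $\E\e^{|\xi_i|}$ and $\E\e^{|\zeta_i|}$ are at most $2\e^2$.

Write $\rho(u)=u^3/6+\rho_1(u)$, so that $|\rho_1'(u)|\le|u|^3\e^{|u|}$. We have $|u_i|\le(1+|\zeta_i|)/\sqrt{\lambda_i}$ and $|Y_i|\le(1+|\xi_i|)/\sqrt{\lambda_i}$. The mean value theorem and the Cauchy--Schwarz inequality give
\[
 \lambda_i\E|\rho_1(u_i)-\rho_1(Y_i)|\le C\lambda_i\,(K\lambda_i)^{-1/2}\lambda_i^{-3/2}=\frac C{\sqrt K\,\lambda_i}.
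\]
For the cubic part,
\[
 \lambda_i\E[u_i^3-Y_i^3]=3m_i\E[\zeta_i^2-\xi_i^2]+\lambda_i^{-1/2}\sum_j(B_{ij}^3-\delta_{ij})\E\xi_j^3 .
\]
The first term is at most $CK^{-1/2}\lambda_i^{-1}$. By the symmetry of $\bm B$ and the inequality $2(\lambda_i\lambda_j)^{-1/2}\le\lambda_i^{-1}+\lambda_j^{-1}$, the second terms sum to at most $12K^{-1}\sum_i\lambda_i^{-1}$.
\end{proof}

\begin{proof}[Proof of \eqref{converse}]
Let $M=\sup_{\bm\mu}\log I(\theta)$. Every $\bl\in(0,\infty)^n$ arises in \eqref{saddle}, from $\mu_i=\log(\lambda_i/\theta)+(\bS\bl)_i$, and $\mathcal I$ is continuous on $[0,\infty)^n$. Hence $M\ge0$, and $M$ bounds $\log\mathcal I$ for every principal submatrix of $\bS$.

Let $F$ attain $V_\omega$, and write $v_i=v_i(F\setminus\{i\})$. Deleting an index with $v_i=0$ does not decrease the sum, so we may assume that $\bS_F$ is nonsingular. Then $(\bS_F^{-1})_{ii}=1/v_i$. For $E\subseteq F$ and $\bm y\in\R^F$, the Schur complement formula gives $\bm y_E^\top\bS_E^{-1}\bm y_E\le\bm y^\top\bS_F^{-1}\bm y$. In particular $(\bS_E^{-1})_{ii}\le1/v_i$.

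Let $E$ be a uniformly random subset of some $F_0\subseteq F$. Take $y_i=m_i$ on $E$, $y_i=-m_i$ on $F_0\setminus E$, and $y_i=0$ elsewhere. The signs are independent and symmetric, so
\begin{equation}\label{half}
 \E\big[\bm m_E^\top\bS_E^{-1}\bm m_E\big]\le\sum_{i\in F_0}m_i^2/v_i .
\end{equation}

First take $F_0=F$ and $\lambda_i=K/\min(1,v_i)$, so that $m_i^2/v_i\le1/(K\lambda_i)$. Apply \eqref{lowb} to $\bS_E$ and average using \eqref{half}. This gives $M\ge(\frac1{24}-CK^{-1/2})\sum_{i\in F}\lambda_i^{-1}$. Choosing $K$ to be a large absolute constant, we get
\begin{equation}\label{small}
 \sum_{i\in F}\min(1,v_i)\le CM .
\end{equation}

Next take $F_0=\{i\in F:v_i\ge1\}$ and $\lambda_i=v_i^{-1/2}$, so that $m_i^2\le v_i$ and $\Var Y_i\le2v_i$. Averaging \eqref{lowa} gives
\[
 M\ge\tfrac12\sum_{i\in F_0}\omega(\sqrt{v_i})-\#F_0 ,
\]
and $\#F_0\le CM$ by \eqref{small}. Finally, $\omega(v)\le v$ for $v\le1$ and $\omega(v)\le C\omega(\sqrt v)$ for $v\ge1$. Together these give $V_\omega\le CM$.
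\end{proof}

\section{The expansion used in Theorem~\ref{T:torus}}\label{A:torus}

We prove \eqref{twoloop}. For fixed $\ell$, every quantity in it converges under truncation of the Fourier series of $X$, by the argument of Proposition~\ref{P:inf}. So we may assume that only finitely many $\gamma_k$ are nonzero.

As in \eqref{rep2}, $I=\E\exp\{-\ell\int\rho(u_t)\dd\nu\}$. Here $u_t=\bm w_t^\top\bm z$, where $\bm z$ is a standard normal vector of Fourier coefficients, $\bm w_t^\top\bm w_{t'}=G(t-t')$, and $\bm Q=\bI-\ell\int\bm w_t\bm w_t^\top\dd\nu$ is positive definite. For $0<s\le1$ let
\[
 \Theta_s(\bm z)=\ell s^{-2}\int\rho(su_t)\dd\nu,\qquad\Theta_0=0,\qquad I_s=\E\e^{-\Theta_s}.
\]
Let $\E_s$ denote expectation under the law with density proportional to
\[
 \exp\{-\tfrac12|\bm z|^2-\Theta_s(\bm z)\}=\exp\Big\{-\tfrac12\bm z^\top\bm Q\bm z-\ell s^{-2}\int\psi(su_t)\dd\nu\Big\}.
\]
This law is log-concave, and $u$ is stationary under it. The displayed function is at most $\exp\{-\frac12\bm z^\top\bm Q\bm z\}$, which justifies the continuity in $s$, the differentiation and the integration by parts below.

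\emph{Step 1: comparison with the Gaussian field.} Talagrand's transport inequality \cite{Tal} and the Gaussian logarithmic Sobolev inequality \cite{Gro} together give a coupling of $\bm z$ with a standard normal $\bm Z$ such that $\E_s|\bm z-\bm Z|^2\le\E_s|\nabla\Theta_s|^2$. Put $U_t=\bm w_t^\top\bm Z$, and let $\|\cdot\|_p$ be the $L^p$ norm for the product of the coupling with $\nu$. We have
\[
 \nabla\Theta_s=\ell\int s^{-1}\psi(su_t)\,\bm w_t\dd\nu .
\]
The map $\bm z\mapsto\sqrt\ell\,u$ into $L^2(\nu)$ is a contraction, and so is its adjoint. Hence
\begin{equation}\label{couple}
 \|u-U\|_2\le\|s^{-1}\psi(su)\|_2\le\|u^2\e^{|u|}\|_2 .
\end{equation}

Let $\tau(s)=\|u\|_2$. The variable $u_0$ has a log-concave law, so Borell's lemma \cite{Bor} gives $\E_s\exp\{c|u_0|/\tau\}\le2$. When $\tau$ is below an absolute constant, it follows that $\||u|^k\e^{|u|}\|_2\le C\tau^k$ for $k\le5$, and then \eqref{couple} gives $\tau\le\sqrt g+C\tau^2$. For small $g$ this rules out $\tau=2\sqrt g$. As $\tau$ is continuous and $\tau(0)=\sqrt g$, we have $\tau(s)<2\sqrt g$ for all $s$. Thus $\|u-U\|_2\le Cg$ and $\|u-U\|_6\le C\sqrt g$. H\"older's inequality gives $\|u-U\|_4\le Cg^{5/8}$, and therefore
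\begin{equation}\label{squares}
 \|u^2-U^2\|_2+\|s^{-1}\psi(su)-sU^2/2\|_2\le Cg^{9/8}.
\end{equation}

\emph{Step 2: differentiation in $s$.} Expanding $\partial_s\Theta_s$ gives
\begin{equation}\label{deriv}
 \frac{\mathrm d}{\mathrm ds}\log I_s=-\ell\Big(\frac16\E_su_0^3+\frac s{12}\E_su_0^4+O(g^{5/2})\Big).
\end{equation}
By \eqref{squares}, $\E_su_0^4=3g^2+O(g^{17/8})$. For the third moment, integration by parts in the direction $\bm w_t$ gives
\[
 \E_s\big[(u_t+\bm w_t^\top\nabla\Theta_s)(u_t^2+2g)\big]=2g\,\E_su_t .
\]
Let $\mathcal P$ be convolution with $\ell G$. It has eigenvalues $P_k\in[0,1]$, so it is a contraction of $L^2(\nu)$. Averaging the last identity over $t$ and using \eqref{squares}, we get
\begin{align*}
 \E_su_0^3&=-\E_s\int(u^2+2g)\,\mathcal P[s^{-1}\psi(su)]\dd\nu\\
 &=-\frac s2\,\E\int(U^2+2g)\,\mathcal P[U^2]\dd\nu+O(g^{17/8})
 =-\frac{3s}2g^2P_0-s\ell\int G^3\dd\nu+O(g^{17/8}).
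\end{align*}
The last step uses $\E[(U_t^2+2g)U_{t'}^2]=3g^2+2G(t-t')^2$. Insert both moments in \eqref{deriv} and integrate over $s\in[0,1]$. Since $I_0=1$ and $I_1=I$, this gives \eqref{twoloop}.\qed

\end{document}
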